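# Three-player games with a single winner are universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *one-winner game* is a three-player game in which every payoff vector is $(1,0,0)$, $(0,1,0)$ or $(0,0,1)$. We transform any finite game, in polynomial time, into a one-winner game with an isomorphic set of Nash equilibria. We do the same for the symmetric equilibria of symmetric zero-sum three-player games. We extend the $\exists\mathbb R$-completeness theorem of Berthelsen and Hansen to both classes and answer four questions left open in their paper. For three-player zero-sum games, computing an equilibrium is FIXP-complete, the existence of a strong equilibrium is $\exists\mathbb R$-complete, the existence of a rational equilibrium is $\exists\mathbb Q$-complete, and the existence of an irrational equilibrium is in PSPACE.

## 1. Introduction

Games are finite, in normal form, and have rational payoffs. We write $\mathrm{NE}(G)$ for the set of Nash equilibria of $G$ and $\mathrm{SNE}(G)$ for the symmetric ones. An equilibrium is *strong* if no coalition can make all its members strictly better off by changing their independent mixed strategies. The classes $\exists\mathbb R$ and $\exists\mathbb Q$ consist of the problems that reduce in polynomial time to the existential theories of $\mathbb R$ and $\mathbb Q$.

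Berthelsen and Hansen [BH] study whether a given game has an equilibrium

1. with all payoffs at least a given number;
2. with all payoffs at most a given number;
3. with all probabilities at most a given number;
4. that is not the only equilibrium;
5. with all supports of at least a given size;
6. with all supports of at most a given size;
7. whose supports contain given sets;
8. whose supports are contained in given sets;
9. that is not strong;
10. that is strong.

They also study **Rational** (is there an equilibrium with all probabilities rational?) and **Irrational** (is there one with some irrational probability?). Their four other problems, on total payoff and Pareto optimality, are trivial for constant-sum games.

### Previously known results

Building on [SŠ, GMVY, BM], the paper [BH] proves that problems 1–9 are $\exists\mathbb R$-complete for three-player zero-sum games. Bilò, Hansen and Mavronicolas [BHM] later proved that most of these problems remain hard for win-lose games, which have payoffs in $\{0,1\}$ but need not be constant-sum. The symmetric versions are known to be hard for general symmetric games [GMVY, BM, BH]. Hansen and Nie [HN] recently added the existence of a quasi-strict equilibrium to the zero-sum list.

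Four questions are left open in [BH], and I know of no later resolution.

* Computing an equilibrium of a three-player game is FIXP-complete [EY]. For zero-sum three-player games the known lower bound is PPAD-hardness. What is the exact complexity?
* Problem 10 is $\exists\mathbb R$-complete for general three-player games. What is its complexity for zero-sum games?
* Is Rational $\exists\mathbb Q$-hard? The reduction in [BH] needs the promise that a solvable system has a rational solution in the unit ball. (The survey [SCM, GT14] summarizes that result as $\exists\mathbb Q$-hardness and lists decidability as open.)
* Irrational is $\exists\mathbb R$-hard. Is it decidable?

Simulation and universality theorems for three-player games with unrestricted payoffs are due to Bubelis [Bu] and Datta [Da].

### New results

One-winner games are both win-lose and constant-sum. Subtracting $1/3$ from every payoff makes them zero-sum.

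**Theorem 1.** Given a game $G$ with any number of players, one can compute in polynomial time a one-winner game $\Gamma$ and a symmetric zero-sum three-player game $\mathcal D$ for which there are bijections
$$\mathrm{NE}(G)\to \mathrm{NE}(\Gamma),\qquad \mathrm{NE}(G)\to\mathrm{SNE}(\mathcal D).$$
Both are polynomial maps with rational coefficients. Each inverse selects certain coordinates and multiplies them by an integer, and these data are computable in polynomial time.

**Theorem 2.** Computing an equilibrium of a one-winner game is FIXP-complete. So is computing a symmetric equilibrium of a symmetric zero-sum three-player game.

**Theorem 3.** Problems 1–10 are $\exists\mathbb R$-complete for one-winner games. For symmetric zero-sum three-player games, problems 3–10 about symmetric equilibria are $\exists\mathbb R$-complete, and so is the existence of a nonsymmetric equilibrium.

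Problems 1 and 2 are trivial in the symmetric zero-sum case, where symmetric equilibria have payoff $0$.

**Theorem 4.** The following hold for equilibria of one-winner games, and for symmetric equilibria of symmetric zero-sum three-player games.

* (a) Rational is $\exists\mathbb Q$-complete.
* (b) Irrational is $\exists\mathbb R$-hard and in PSPACE. The upper bound holds for all games.

A recent preprint [OAI] proves that no algorithm decides whether an integer polynomial has a rational zero. Given that result, Theorem 4(a) shows that **it is undecidable whether a one-winner game has a rational equilibrium**. Nothing else in this paper depends on [OAI]. I do not determine whether Irrational is in $\exists\mathbb R$.

### Facts used

We use Nash's existence theorem and the following facts, all recorded in [BH].

* All problems in Theorem 3 are in $\exists\mathbb R$.
* It is $\exists\mathbb R$-hard to decide whether a quadratic system has a solution in $[0,1]^N$ [BH, Proposition 1].
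* Solvability of quadratic systems over $\mathbb Q$ is $\exists\mathbb Q$-complete.

Other cited results are stated where they are needed. Polynomials are lists of monomials, with binary coefficients and unary exponents. An integer is *small* if its absolute value is polynomially bounded in the input length.

## 2. Two normal forms

For polynomials $g=(g_1,\dots,g_N)$ in $N$ variables, define
$$\mathrm{Box}(g)=\{\xi\in[0,1]^N:\ g_i(\xi)>0\Rightarrow \xi_i=1,\quad g_i(\xi)<0\Rightarrow\xi_i=0\ \text{ for all } i\}.$$
We write $g_w$ for the polynomial attached to the variable $w$. If $g_w=p-w$, the condition on $w$ says exactly that $w=\min(1,\max(0,p))$.

Call $g$ *elementary* if every $g_i$ has degree at most 2 and integer coefficients whose absolute values sum to at most 3.

**Lemma 5.** Given rational polynomials $p_1,\dots,p_M$ in $\xi$, one can compute in polynomial time a straight-line program with instructions
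$$w:=0,\quad w:=1,\quad w:=w'/2,\quad w:=w'+w'',\quad w:=w'w''$$
with two properties. All values lie in $[0,1]$ when $\xi\in[0,1]^N$. Each $p_i$ is a positive multiple of a difference $w_i^+-w_i^-$ of program variables.

*Proof.* Clear the denominators of $p_i$. Divide by a power of two so that the absolute values of the coefficients sum to at most 1. Treat the positive and negative terms separately. Compute each coefficient from its binary expansion by halving and adding, then compute each term, and then the partial sums. ∎

Apply the lemma to $g$. Replace $g_i$ by $w_i^+-w_i^-$. For each instruction add a variable $w$, with $g_w$ equal to $-w$, $1-w$, $w'-2w$, $w'+w''-w$ or $w'w''-w$, respectively.

We call the result the *elementary form* of $g$. Its solution set is the graph of a rational polynomial map over $\mathrm{Box}(g)$, and the added polynomials vanish on it. A system that is already elementary is left unchanged.

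Let $\Delta_n$ be the probability simplex in $\mathbb R^n$. For quadratic forms $f=(f_1,\dots,f_n)$, put
$$\lambda(x)=\max_a f_a(x),\qquad \mathrm{Sol}(f)=\{x\in\Delta_n:\ x_a>0\Rightarrow f_a(x)=\lambda(x)\}.$$

**Lemma 6.** Let $g$ be elementary in $N$ variables and let $\rho=15N$. Write the points of $\Delta_{2N+1}$ as $x=(x_0,\xi/\rho,\eta/\rho)$. One can compute quadratic forms $f$ with small integer coefficients such that $x\mapsto\xi$ is a bijection $\mathrm{Sol}(f)\to\mathrm{Box}(g)$. On $\mathrm{Sol}(f)$ we have $\eta_i=\max(0,g_i(\xi))$ and $\lambda=0$.

*Proof.* Set
$$f_0=0,\qquad f_{\xi_i}=g_i(\xi)-\eta_i,\qquad f_{\eta_i}=3\rho^2(\xi_i-1),$$
and homogenize using $\sum_a x_a=1$.

Let $x\in\mathrm{Sol}(f)$. Since $\lambda\ge f_0=0$, the inequality $\eta_i>0$ implies $\xi_i\ge1$, and hence $\eta_i=g_i(\xi)-\lambda$. In particular, $x_0$ or some $\xi_i$ is positive. As $\|\xi\|_\infty\le\rho$, this gives $\lambda\le\max_i|g_i(\xi)|\le3\rho^2$.

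Now $f_{\eta_i}\le\lambda$ gives $\xi_i\le2$ for all $i$. So $|g_i(\xi)|\le12$ and $\eta_i\le12$. Thus $\sum_i(\xi_i+\eta_i)\le14N<\rho$, which means that $x_0>0$ and $\lambda=0$.

It follows that $\xi_i\le 1$. If $\eta_i>0$, then $\xi_i=1$ and $\eta_i=g_i(\xi)$. If $\eta_i=0$, then $g_i(\xi)\le0$, with equality when $\xi_i>0$. So $\xi\in\mathrm{Box}(g)$ and $\eta$ is as stated.

Conversely, let $\xi\in\mathrm{Box}(g)$ and $\eta_i=\max(0,g_i(\xi))\le 3$. These define a point of the simplex. At this point every $f_a$ is at most $0$, with equality on the support. ∎

## 3. The main construction

Players 2 and 3 will play hide-and-seek with a matrix that depends linearly on Player 1's strategy $x$. Their equilibrium is unique and is obtained by inverting a triangular matrix. The inversion evaluates $f(x)$, and Player 1 responds to the result. Computing polynomials by triangular inversion is a standard idea in algebraic complexity, and Player 1's role resembles that of the imitator in [MT].

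**Proposition 7.** Let $f_a(x)=\sum_{b,c}T_{abc}x_bx_c$ for $a\in[n]$, where the $T_{abc}$ are integers of absolute value at most an integer $C\ge1$. In time polynomial in $n$ and $C$, one can construct a one-winner game with the following properties.

* (a) Player 1 has action set $[n]$. The map $(x,y,z)\mapsto x$ is a bijection from the equilibria onto $\mathrm{Sol}(f)$. In every equilibrium $y$ and $z$ are fully mixed.
* (b) The equilibrium payoff vector is $\pi(\lambda(x))$ for an explicit function $\pi$ on $[-C,C]$. Here $\pi_1$ is strictly increasing, $\pi_2$ is constant, and $0<\pi_1<\pi_2<\pi_3$. If $C$ is small and $\lambda$ is rational with small denominator, then $\pi(\lambda)$ is rational with small denominators.
* (c) On the solutions with $\lambda(x)=0$, the strategies $y,z$ are polynomials in $x$ with rational coefficients.

*Proof.* **The game.** Introduce an additional index $*$. Put
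$$T'_{abc}=T_{abc}+C\quad(a\in[n]),\qquad T'_{*bc}=2nC-\sum_{a\in[n]}T'_{abc}.$$
All these numbers lie in $[0,2nC]$. On $\Delta_n$, the associated forms satisfy $f'_a=f_a+C$ and $f'_*+\sum_{a\in[n]} f'_a=2nC$. Set
$$R=2n^2C,\qquad k=(n+1)R+3,\qquad K=k+1.$$

Let $V$ consist of the symbols $s$, $m_b$ for $b\in[n]$, and $o_a$ for $a\in[n]\cup\{*\}$. For $c\in[n]$, define a nonnegative integer $V\times V$ matrix $W^c$ by
$$W^c(m_c,s)=1,\qquad W^c(o_a,m_b)=T'_{abc},\qquad W^c(o_a,s)=R-\sum_bT'_{abc},$$
with all other entries zero. Its entries sum to $1+(n+1)R=k-2$.

Player 2, the *seeker*, and Player 3, the *hider*, both have action set $V\times\mathbb Z_K$. We call $\{i\}\times\mathbb Z_K$ *block* $i$. At the profile $(c,(i,r),(j,r'))$ the winner is determined as follows.

* The seeker wins if $i=j$ and $r\ne r'$. The seeker also wins if $i\ne j$ and the residue of $r'-r$ in $\{0,\dots,K-1\}$ is less than $W^c(i,j)$.
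* Player 1 wins if $(i,r)=(o_*,0)$ and $j=o_c$.
* Otherwise the hider wins.

The first two cases are disjoint because $W^c(o_*,o_c)=0$.

**Notation.** Fix any $x\in\Delta_n$. Let $W=\sum_cx_cW^c$, and let $A$ be the seeker's payoff matrix in the resulting two-player game.

The matrix $A$ is block triangular. Its diagonal blocks are $J-I$, where $J$ is the all-ones $K\times K$ matrix, and have eigenvalues $k$ and $-1$. So $A$ is invertible.

Let $E:\mathbb R^V\to\mathbb R^{V\times\mathbb Z_K}$ repeat each coordinate $K$ times, and let $\Pi=EE^{\mathsf T}/K$ be averaging within blocks. Every row sum and column sum of block $(i,j)$ of $A$ equals $(kI+W)(i,j)$. Therefore
$$AE=E(kI+W),\qquad A^{\mathsf T}E=E(kI+W)^{\mathsf T},\qquad \Pi A=A\Pi .$$

Define $\chi\in\mathbb R^V$ by $\chi_{o_a}=x_a$ for $a\in[n]$, with all other entries zero. Write $y_*=y_{(o_*,0)}$. The hider minimizes the probability of losing, which is
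$$y^{\mathsf T}Az+y_*(E\chi)^{\mathsf T}z .$$

Let $(y,z)$ be any equilibrium of this two-player game. Let $v$ be the seeker's payoff and $h$ the hider's probability of losing. Every column of $A$ has a positive entry, so $h\ge v>0$.

**Step 1: averaging preserves best replies.** Replacing $z$ by $\Pi z$ does not change $(E\chi)^{\mathsf T}z$. So the hider's optimality gives $y^{\mathsf T}A\Pi z\ge v$. The seeker's optimality gives $(\Pi y)^{\mathsf T}Az\le v$.

The two left sides are equal. Hence $\Pi y$ is a best reply to $z$, and $\Pi z$ is a best reply to $y$. Consequently, if a player puts positive mass on a block, every action in that block is a best reply for that player.

**Step 2: all blocks are used.** Write $\Pi y=(h/k)EY$ and $\Pi z=(v/k)EZ$. Average the best-reply conditions over blocks and use Step 1 to get
$$Z_i+\tfrac1k(WZ)_i\le1,\quad\text{with equality if }Y_i>0, \tag{1}$$
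$$Y_j+\tfrac1k(W^{\mathsf T}Y)_j+\tfrac{y_*}{h}\chi_j\ge1,\quad\text{with equality if }Z_j>0. \tag{2}$$

By (1), $Z\le\mathbf 1$, so $(WZ)_i\le k-2$. Thus $Y_i>0$ implies $Z_i>0$, which by (2) implies $Y_i\le1$. Hence $Y\le\mathbf 1$.

Suppose $Y_{o_*}>0$. Then $Z_{o_*}>0$, so every hider action in block $o_*$ loses with probability $h$. Column $o_*$ of $W$ is zero and $\chi_{o_*}=0$. So the restriction $y'$ of $y$ to this block satisfies $(J-I)y'=h\mathbf 1$, and $y_*=h/k$. If instead $Y_{o_*}=0$, then $y_*=0$.

In both cases $y_*/h\le1/k$, so (2) gives
$$Y_j\ge1-\frac{k-2}{k}-\frac1k>0\qquad\text{for all }j.$$
Hence all $Z_j$ are positive too, and $y_*=h/k$.

**Step 3: uniqueness.** By Steps 1 and 2, all actions are best replies:
$$Az=v\mathbf 1,\qquad A^{\mathsf T}y=h\mathbf 1-(h/k)E\chi .$$
The right sides are fixed by $\Pi$. Since $A$ is invertible and commutes with $\Pi$, we get $y=\Pi y$ and $z=\Pi z$. So both strategies are fully mixed, and
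$$Z=(I+W/k)^{-1}\mathbf 1,\qquad Y=(I+W^{\mathsf T}/k)^{-1}(\mathbf 1-\chi/k).$$
Normalization determines $v$ and $h$. Thus the two-player game has exactly one equilibrium for each $x$. Since $W^3=0$, the vectors $Y$ and $Z$ are polynomials in $x$.

**Step 4: Player 1's incentives.** Put $t_{ab}=\sum_cT'_{abc}x_c$. Forward substitution gives $Z_s=1$, $Z_{m_b}=1-x_b/k$, and
$$Z_{o_a}=1-\frac1k\Big(R-\sum_bt_{ab}+\sum_bt_{ab}\big(1-\tfrac{x_b}{k}\big)\Big)=1-\frac Rk+\frac{f'_a(x)}{k^2}.$$
Therefore
$$S:=\sum_iZ_i=2n+1+\frac2k+\frac{2nC}{k^2}>3$$
is independent of $x$. Normalization gives $z=EZ/(KS)$ and $v=k/(KS)<1/3$.

Player 1's payoff from action $c$ is $y_*$ times the hider's mass on block $o_c$. This equals $h\,\varphi(f_c(x))$, where
$$\varphi(\lambda)=\frac1{kS}\Big(1-\frac Rk+\frac{\lambda+C}{k^2}\Big).$$
The function $\varphi$ is strictly increasing. So $x$ is a best reply exactly when $x\in\mathrm{Sol}(f)$, which proves (a).

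On $[-C,C]$ we have $0<\varphi\le 1/(kS)<1/2$. At an equilibrium, Player 1's payoff $u_1$ satisfies $u_1=h\varphi(\lambda)$ and $h=v+u_1$. Hence
$$\pi_1(\lambda)=\frac{v\,\varphi(\lambda)}{1-\varphi(\lambda)}<v,\qquad \pi_2=v<\tfrac13,\qquad\pi_3=1-\pi_1-\pi_2>\tfrac13 .$$
This proves (b). When $\lambda=0$, both $h$ and $v$ are fixed rational numbers, which proves (c). ∎

## 4. Proofs of Theorems 1 and 2

The next lemma is a zero-sum variant of the role symmetrization in [GMVY, BH].

**Lemma 8.** Let $H$ be a zero-sum three-player game with payoffs in $[-1,1]$, all of whose equilibria have payoff vector $(0,0,0)$. Define a symmetric zero-sum game $\mathcal D$ as follows. Each player chooses a role $i\in\{1,2,3\}$ and an action of Player $i$ in $H$.

* If the roles are distinct, $H$ is played.
* If exactly two players share a role, they get $-1$ each and the third gets $2$.
* If all three share a role, all get $0$.

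Then the symmetric equilibrium strategies of $\mathcal D$ are exactly the vectors $\frac13(\sigma_1,\sigma_2,\sigma_3)$ with $\sigma\in\mathrm{NE}(H)$.

*Proof.* Consider a strategy with role probabilities $p$ and conditional strategies $\sigma_i$, chosen arbitrarily if $p_i=0$. Against two copies of it, action $a$ in role $i$ earns
$$2(\|p\|_2^2-p_i)+2p_jp_l\,u_i(a,\sigma_{-i}),\qquad\{i,j,l\}=\{1,2,3\}. \tag{3}$$
A symmetric profile has payoff $0$. So it is an equilibrium exactly when (3) is always at most $0$, with equality on the support.

Assume this holds. If $p_i=0$, then (3) is at least $2(p_j^2+p_l^2-p_jp_l)>0$, a contradiction. So all $p_i$ are positive. Comparing actions within each role shows that $\sigma\in\mathrm{NE}(H)$, and hence $u_i(\sigma)=0$. Now (3) gives $p_i=\|p\|_2^2$ for all $i$, so $p$ is uniform. The converse is immediate from (3). ∎

Given a polynomial system $g$, pass to its elementary form and apply Lemma 6 and Proposition 7. Call the resulting one-winner game $\Gamma_g$. All its equilibria have payoff vector $\pi(0)$. Subtract $\pi(0)$ from the payoffs and apply Lemma 8 to obtain $\mathcal D_g$. We have proved the following.

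**Corollary 9.** The games $\Gamma_g$ and $\mathcal D_g$ are computable in polynomial time. There are bijections from $\mathrm{Box}(g)$ to $\mathrm{NE}(\Gamma_g)$ and to $\mathrm{SNE}(\mathcal D_g)$ with these properties.

* Each variable $w$ has an action $[w]$ of Player 1, or of role 1. It has probability $w/\rho$ in $\Gamma_g$ and $w/(3\rho)$ in $\mathcal D_g$.
* All actions of Players 2 and 3, or of roles 2 and 3, have positive probability.
* A point is rational if and only if its image is rational.
* If all $g_i\le0$ on $\mathrm{Box}(g)$, the bijections are polynomial maps with rational coefficients.

The last property holds because then $\eta=0$ in Lemma 6.

**Proof of Theorem 1.** Rescale the payoffs of $G$ into $[0,1]$. For each player $i$ and action $a$, take variables $\xi_{ia}$, $w_{ia}$ and $\nu_i$, with
$$g_{w_{ia}}=u_i(a,2\xi_{-i})-w_{ia},\qquad g_{\xi_{ia}}=\frac{1+w_{ia}}3-\nu_i,\qquad g_{\nu_i}=2\sum_a\xi_{ia}-1 .$$
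Here $u_i$ is the multilinear payoff polynomial.

Consider a point of $\mathrm{Box}(g)$. If $g_{\nu_i}>0$, then $\nu_i=1$, which forces $\xi_{ia}=0$ for all $a$, a contradiction. If $g_{\nu_i}<0$, then $\nu_i=0$, which forces $\xi_{ia}=1$ for all $a$, again a contradiction. So $\sigma=2\xi$ is a strategy profile, and $w_{ia}=u_i(a,\sigma_{-i})$.

Since $\xi_{ia}\le1/2$, we have $g_{\xi_{ia}}\le0$, with equality when $\sigma_{ia}>0$. Thus $\sigma\in\mathrm{NE}(G)$ and $\nu_i=(1+u_i(\sigma))/3$.

Conversely, these formulas turn each equilibrium $\sigma$ into a point of $\mathrm{Box}(g)$, and they are polynomial in $\sigma$. All components of $g$ are at most $0$ on $\mathrm{Box}(g)$, so Corollary 9 finishes the proof. ∎

**Proof of Theorem 2.** Etessami and Yannakakis [EY] prove that computing an equilibrium of a three-player game is FIXP-complete. Their notion of reduction recovers each coordinate of a solution as a rational affine function of one coordinate of the target solution. Theorem 1 is such a reduction, so both problems are FIXP-hard.

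Membership for one-winner games follows from [EY]. In the symmetric case, Nash's map on a single simplex is given by an algebraic circuit, and its fixed points are the symmetric equilibria. ∎

## 5. Rational and irrational equilibria

Let $P$ be a nonnegative polynomial with $P(0)>0$. The *switch system* of $P$ has variables $\xi,t,\bar t$ and polynomials
$$g_{\xi_i}=t-1,\qquad g_t=-P(\xi),\qquad g_{\bar t}=1-t-\bar t .$$
If $t<1$ in a solution, then $\xi=0$, so $g_t<0$ and $t=0$. If $t=1$, the only condition on $\xi$ is $P(\xi)=0$. So the solutions are

* the *trivial* point $(\xi,t,\bar t)=(0,0,1)$;
* the *nontrivial* points $(\xi,1,0)$ with $\xi\in[0,1]^N$ and $P(\xi)=0$.

The existence of a nontrivial point is $\exists\mathbb R$-hard. Indeed, given quadratic equations $q_j=0$ on the cube, take $P=\sum_jq_j^2+(1-\xi_0)^2$ with a new variable $\xi_0$.

**Proof of Theorem 4(a).** The equilibrium conditions are polynomial inequalities, so Rational is in $\exists\mathbb Q$.

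For hardness we move all rational solutions of a system into the cube. The device for excluding points at infinity is a variant of R. M. Robinson's reduction to homogeneous equations (see [Sm]).

Given quadratic equations $q_j(X)=0$, form the polynomials
$$Q_j(\xi,\tau)=\tau^2q_j\big((2\xi-\mathbf 1)/\tau\big),\qquad P(\xi,\tau,a,b)=\sum_jQ_j^2+(2a^2-1-\tau b)^2 .$$
Then $P(0)>0$. At a rational zero of $P$ we have $\tau\ne0$, because $2a^2\neq1$. So $(2\xi-\mathbf 1)/\tau$ is a rational solution of the equations.

Conversely, let $X$ be a rational solution. Choose a rational $\tau\in(0,1]$ with $\tau\|X\|_\infty\le1$, and put $\xi=(\mathbf 1+\tau X)/2$. Choose a rational $a\in[0,1]$ with $0<2a^2-1<\tau$, and put $b=(2a^2-1)/\tau$. This is a rational zero of $P$ in the cube.

Add to the switch system of $P$ a variable $\omega$ with $g_\omega=\bar t-2\omega^2$. Its condition is equivalent to $\omega=\sqrt{\bar t/2}$. The trivial point now has the irrational coordinate $1/\sqrt2$, while the nontrivial points have $\omega=0$. So $\mathrm{Box}(g)$ has a rational point exactly when the original system has a rational solution. Apply Corollary 9. ∎

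**Proof of Theorem 4(b).** For hardness, add $\omega$ with $g_\omega=t-2\omega^2$ to an $\exists\mathbb R$-hard switch system. The trivial point is then rational and every nontrivial point is irrational. Apply Corollary 9.

The upper bound uses two published algorithms.

* Renegar [Re] eliminates one block of $N$ quantified variables from a formula with at most one free variable and $M$ polynomials of degree at most $d$ with $L$-bit coefficients. This takes parallel time $(N\log(MdL))^{O(1)}$ on $L^{O(1)}(Md)^{O(N)}$ processors, provided the Boolean part can be evaluated within the same bounds, as it can below.
* Neff [Ne] shows that approximating all complex roots of an integer polynomial to a specified number of bits is in NC.

Fix one coordinate, and let $X\subseteq[0,1]$ be the set of values it takes on equilibria, or on symmetric equilibria. Compute a quantifier-free formula $\psi$ with integer coefficients that defines $X$. It has at most exponential size.

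For each nonconstant polynomial in $\psi$, with leading coefficient $a$, approximate its roots within $1/(4|a|)$. Round the real parts to the nearest multiple of $1/|a|$. By the rational root theorem, the resulting list $\Lambda\subset\mathbb Q$ contains all rational roots of these polynomials.

We claim that $X\subseteq\mathbb Q$ if and only if $X\subseteq\Lambda$. One direction is clear. If $X\subseteq\mathbb Q$, then $X$ contains no interval. Each point of $X$ is then a root of a nonconstant polynomial in $\psi$, since otherwise $\psi$ would hold in a neighbourhood of it. Hence $X\subseteq\Lambda$.

The condition $X\not\subseteq\Lambda$ is an existential sentence in one variable, of exponential size, which Renegar's algorithm decides. Each stage runs in polynomial parallel time on exponentially many processors, and hence in polynomial space. The stages compose in polynomial space by recomputing intermediate bits on demand. Repeat for every coordinate. ∎

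## 6. Strong equilibria

This section proves Theorem 3 for problem 10. We first need a way to transfer results to one-winner games. It uses jointly controlled lotteries, an idea of Aumann, Maschler and Stearns [AM].

Let $H$ be a three-player game whose payoffs are nonnegative multiples of $1/L$ and sum to 1. Define a one-winner game $\widehat H$ as follows. Player $i$ chooses an action $a_i$ and a number $r_i\in\mathbb Z_L$. For each profile $a$, partition $\mathbb Z_L$ into three sets of sizes $Lu_i(a)$. Player $i$ wins if $r_1+r_2+r_3$ lies in the $i$th set.

The *projection* of a strategy forgets $r_i$. The *lift* of a strategy of $H$ chooses $r_i$ uniformly and independently.

**Lemma 10.** Projection and lifting both send equilibria to equilibria with the same payoffs. Both send strong equilibria to strong equilibria.

*Proof.* If at least one player uses a lift, the payoffs equal those of the projected profile. The coalition of all three players can never profit in a constant-sum game. When one or two players deviate from a lifted profile, someone still uses a lift. This proves the claims about lifting.

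In an equilibrium of $\widehat H$, each player could switch to the lift of their own projection. So each receives at least their payoff in the projected profile. Both payoff vectors sum to 1, so they are equal. Any profitable deviation from the projection, by one player or by a coalition, therefore lifts to a profitable deviation in $\widehat H$. ∎

**Lemma 11.** It is $\exists\mathbb R$-hard to decide whether a system
$$\alpha_j(x)\beta_j(x)\le\gamma_j(x)\delta_j(x)\qquad(j=1,\dots,M) \tag{4}$$
has a solution in a probability simplex. Here the factors are linear forms whose coefficients lie in $[2,3]$ and have a small common denominator.

*Proof.* Apply Lemma 5 to a quadratic system on the cube. Write each instruction as an equation, and add the equations $w_i^+=w_i^-$. Let $N$ be the total number of variables. Substitute $w=Nx_w$, require $x_w\le1/N$, and add a slack coordinate so that the coordinates sum to 1. Write constants as multiples of the coordinate sum.

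Every constraint is now of the form $x_ax_b=x_c/N$, or is expressed by inequalities $\ell\le\ell'$ between linear forms with coefficients in $[0,2]\cap\frac1N\mathbb Z$. These are equivalent, respectively, to
$$\Big(2+\frac{x_a}3\Big)\Big(2+\frac{x_b}3\Big)=2\Big(2+\frac{x_a+x_b}3+\frac{x_c}{18N}\Big),\qquad 2\Big(2+\frac\ell2\Big)\le2\Big(2+\frac{\ell'}2\Big).$$
Replace each equation by two inequalities. ∎

**The game.** The *base* actions are the vertices $c$ of the simplex. For each $j$ there are three *extra* actions $e_j,r_j,r'_j$. The pairs $\{e_j,r_j\}$ and $\{e_j,r_j'\}$ are *linked*, and no other pairs are. The payoffs depend on how many players choose extra actions.

* **None.** All get $0$.
* **One.** That player gets $-8$, and the others get $4$ each.
* **Two.** Let the third player choose $c$. The pair $(e_j,r_j)$ gets $(\alpha_j(c),-\delta_j(c))$. The pair $(e_j,r'_j)$ gets $(-\gamma_j(c),\beta_j(c))$. An unlinked pair gets $(-4,-4)$. The third player gets minus the sum.
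* **Three.** Each player whose opponents chose a linked pair pays $2$. The remaining players share the proceeds equally. Some player remains, because the graph of links is bipartite.

This game is symmetric and zero-sum.

**Proposition 12.** A profile is a strong equilibrium if and only if each of its three strategies is supported on base actions and satisfies (4).

*Proof.* Every base action strictly dominates every extra action:

| Opponents' actions | Base payoff | Extra payoff |
|---|---|---|
| two base | $0$ | $-8$ |
| one base, one extra | $4$ | $\le3$ |
| linked extras | $\ge-1$ | $-2$ |
| unlinked extras | $8$ | $\le4$ |

So the equilibria are exactly the profiles supported on base actions, and their payoffs are $0$. Only coalitions of two players can possibly profit. We show that two players facing a base strategy $x$ can both earn a positive payoff exactly when $x$ violates (4). All forms below are evaluated at $x$.

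Suppose $\alpha_j\beta_j>\gamma_j\delta_j$. Choose positive $p,q$ with $p+q=1$ and $\gamma_j/\alpha_j<p/q<\beta_j/\delta_j$. One player chooses $e_j$, and the other chooses $r_j$ and $r'_j$ with probabilities $p$ and $q$. Their payoffs $p\alpha_j-q\gamma_j$ and $q\beta_j-p\delta_j$ are both positive.

Now suppose (4) holds, and fix any strategies of the two deviators. The linked ordered pairs form the rectangles $\{e_j\}\times\{r_j,r'_j\}$ and $\{r_j,r'_j\}\times\{e_j\}$. Denote these rectangles by $U_\kappa\times V_\kappa$. The sets $U_\kappa$ partition the extra actions, as do the sets $V_\kappa$. All pairs in $U_\kappa\times V_{\kappa'}$ with $\kappa\ne\kappa'$ are unlinked.

Let $a_\kappa$ and $b_\kappa$ be the deviators' masses on $U_\kappa$ and $V_\kappa$. Choose $\mu$ maximizing $a_\mu b_\mu$, and let $j$ be its constraint. Give weight $\delta_j$ to the player who chooses $e_j$ in rectangle $\mu$, and weight $\alpha_j$ to the other. Both weights lie in $[2,3]$. The weighted sum of the two payoffs is

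* $0$ or $\alpha_j\beta_j-\gamma_j\delta_j\le0$ on rectangle $\mu$;
* at most $9-4=5$ on the other rectangles;
* at most $-16$ on unlinked extra pairs;
* at most $12-16<0$ when exactly one action is extra;
* $0$ on base pairs.

Its expectation is therefore at most
$$\sum_{\kappa\ne\mu}\big(5a_\kappa b_\kappa-16(a_\kappa b_\mu+a_\mu b_\kappa)\big).$$
This is at most $0$, because $a_\kappa b_\mu+a_\mu b_\kappa\ge2\sqrt{a_\kappa b_\kappa a_\mu b_\mu}\ge2a_\kappa b_\kappa$. So the two payoffs cannot both be positive. ∎

Thus the game has a strong equilibrium if and only if it has a symmetric strong equilibrium, if and only if (4) is solvable. This settles the symmetric zero-sum case.

For one-winner games, replace each payoff $u$ by $(u+8)/24$ and apply Lemma 10. The common denominator is small, so the reduction takes polynomial time.

## 7. The remaining problems of Theorem 3

Let $g$ be an $\exists\mathbb R$-hard switch system, and let $\Gamma=\Gamma_g$ and $\mathcal D=\mathcal D_g$. We call the equilibria of $\Gamma$, and the symmetric equilibria of $\mathcal D$, trivial or nontrivial according to the corresponding point of $\mathrm{Box}(g)$.

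The trivial equilibrium uses $[\bar t]$, with probability at least $1/(3\rho)$, and does not use $[t]$. Nontrivial equilibria use $[t]$ and do not use $[\bar t]$. This already proves hardness of **problems 4, 7 and 8** in both classes.

Replacing an action by identical *clones* preserves both classes of games. Its only effect on equilibria is that the action's probability may be split arbitrarily among the clones.

**Problem 3.** Replace every action other than $[\bar t]$ by $4\rho$ clones. All probabilities can be made at most $1/(4\rho)$ exactly in the nontrivial equilibria.

**Problem 5.** Let $M$ exceed the total number of actions. Replace $[t]$ by $M$ clones. In $\Gamma$, do the same to one action of each of Players 2 and 3. All supports can be made of size at least $M$ exactly in the nontrivial equilibria.

**Problems 1 and 2.** Before applying Proposition 7, add $x_{[t]}\sum_bx_b$ to every form $f_a$. This preserves $\mathrm{Sol}(f)$ and makes $\lambda=t/\rho$. Call the resulting game $\Gamma'$.

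By Proposition 7(b), an equilibrium of $\Gamma'$ is nontrivial exactly when all its payoffs are at least $\pi_1(1/\rho)$. It is also nontrivial exactly when all its payoffs are at most $\pi_3(1/\rho)$.

**Problem 6, symmetric games.** Let the elementary form of $g$ have $N$ variables. Add $2N+1$ variables $w$ with $g_w=1-t-w$, and then construct $\mathcal D$. Nontrivial equilibria use at most $2N+1$ actions of role 1, while the trivial equilibrium uses more. Every action of the other two roles is always used. So take the threshold to be $2N+1$ plus the number of actions of roles 2 and 3.

**Problem 6, one-winner games.** Let $M$ exceed the total number of actions of $\Gamma$. Replace the seeker's action $(s,0)$ by clones $a_1,\dots,a_M$, and the hider's action $(s,0)$ by clones $b_1,\dots,b_M$. At each profile $([\bar t],a_d,b_d)$, change the winner from the hider to the seeker. Player 1's payoffs do not change.

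A nontrivial equilibrium of $\Gamma$, played using one clone each, is still an equilibrium. All its supports have size less than $M$.

Conversely, take an equilibrium with all supports of size less than $M$. Some $a_d$ is unused. The hider could move all the mass on clones to $b_d$, so the changed profiles must have probability zero.

Merging the clones therefore gives a profile of $\Gamma$ with the same payoffs. Every deviation in $\Gamma$ is available in the new game with at least the same payoff, the hider using $b_d$ for $(s,0)$. So the merged profile is an equilibrium of $\Gamma$.

If it were trivial, then $[\bar t]$, some seeker clone and some $b_e$ would all be used. The seeker would gain by moving the mass on clones to $a_e$. So it is nontrivial.

The last two reductions add an outside option $\bot$, as in [BH].

**Problem 9, one-winner games.** Replace each payoff $u$ of $\Gamma'$ by $u/2+1/6$, and call the result $\Gamma''$. Its payoffs are at least $1/6$ and sum to 1. Player 1 receives $\theta=\pi_1(1/\rho)/2+1/6\in(0,1)$ in nontrivial equilibria, and less in the trivial one.

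Give each player a new action $\bot$. Define a game $H$ by the following table, where $\bullet$ denotes any old action.

| Profile | Payoffs |
|---|---|
| $(\bullet,\bullet,\bullet)$ | as in $\Gamma''$ |
| $(\bot,\bullet,\bullet)$ | $(\theta,0,1-\theta)$ |
| $(\bullet,\bot,\bullet)$ | $(0,1/6,5/6)$ |
| $(\bullet,\bot,\bot)$ | $(0,0,1)$ |
| all others | $(0,1,0)$ |

The denominators are small, and the reduction outputs $\widehat H$.

A nontrivial equilibrium of $\Gamma''$ is an equilibrium of $H$. It is not strong. Players 2 and 3 currently share $1-\theta<1$. If Player 3 chooses $\bot$, then Player 2 can mix so that they share 1 in any desired proportion. By Lemma 10, the lift of this equilibrium is an equilibrium of $\widehat H$ that is not strong.

Now suppose there is no nontrivial equilibrium. In an equilibrium of $H$, let $p_i$ be the probability that Player $i$ chooses an old action.

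* We have $p_1p_2p_3=0$. Otherwise the conditional strategies form an equilibrium of $\Gamma''$. It is the trivial one, so Player 1 strictly prefers $\bot$.
* Suppose $p_1>0$. If $p_3>0$, then $p_2=0$ and Player 3 strictly prefers $\bot$. So $p_3=0$. Player 2 then strictly prefers old actions, so $p_2=1$. Now Player 3 gets $0$ and gains from any old action, a contradiction.
* So $p_1=0$. If $p_2>0$, then Player 3 strictly prefers old actions, so $p_3=1$. Player 2 then strictly prefers $\bot$, a contradiction.

Thus $p_1=p_2=0$. By Lemma 10, in every equilibrium of $\widehat H$ Player 2 chooses $\bot$ and wins surely. Player 2 cannot gain, and Player 1 never wins against this strategy. Player 3 alone cannot gain in an equilibrium. So every equilibrium of $\widehat H$ is strong.

**Problem 9 for symmetric games, and nonsymmetric equilibria.** Declare some unordered pairs of actions of $\mathcal D$ to be *flagged*, allowing pairs of equal actions. Add an action $\bot$ with the following payoffs.

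* If exactly one player chooses $\bot$ and the others form a flagged pair, that player gets $2$ and the others get $-1$ each. If the pair is not flagged, all get $0$.
* If exactly two players choose $\bot$, they get $1$ each and the third gets $-2$.
* If all choose $\bot$, all get $0$.

The game is symmetric and zero-sum, and $\bot$ never earns a negative payoff. So $(\bot,\bot,\bot)$ is a strong equilibrium. Moreover, every equilibrium has payoffs $0$, and in it $\bot$ would earn exactly $0$ for each player.

Consequently, in an equilibrium no two players ever form a flagged pair, and it never happens that exactly one of two given players chooses $\bot$. By independence, every equilibrium other than $(\bot,\bot,\bot)$ avoids $\bot$ altogether. These other equilibria are therefore exactly the equilibria of $\mathcal D$ that have payoffs $0$ and avoid flagged pairs. None of them is strong, because two players gain by switching to $\bot$.

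For problem 9, flag the pairs containing $[\bar t]$. The symmetric equilibria that are not strong are then exactly the nontrivial symmetric equilibria of $\mathcal D$.

For nonsymmetric equilibria, also flag all pairs of actions with the same role. In an equilibrium other than $(\bot,\bot,\bot)$, the players then use pairwise disjoint sets of roles, so each uses a single role. They play an equilibrium of $\Gamma$ that avoids $[\bar t]$ and is therefore nontrivial. Conversely, a nontrivial equilibrium of $\Gamma$, played in fixed distinct roles, is a nonsymmetric equilibrium, since changing role earns $-1$ and $\bot$ earns $0$.

This completes the proof of Theorem 3. ∎
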